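\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vv}{\mathbf{v}}

\title[Explicit ranges for Erd\H{o}s--Selfridge curves]{Erd\H{o}s--Selfridge curves: explicit ranges, and cubes of every length prime to three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be an odd prime not dividing $k$. Sander's conjecture predicts that the curve $y^\ell=x(x+1)\cdots(x+k-1)$ has no rational point with $y\neq0$. This is known for some small $k$, and for $k$ beyond an enormous uncomputed constant. We prove it for every $k\geq3$ when $5\leq\ell\leq k/(\log k)^6$, and for every $k\geq 2$ when $\ell=3$.

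A nontrivial point gives many points on a few hyperelliptic curves, all with essentially the same denominator. An explicit gap principle shows that these points are nearly orthogonal in the Mordell--Weil lattice, and a descent shows that the lattice is too small to hold them.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Selfridge \cite{ES} proved that a product of two or more consecutive positive integers is not a perfect power. The corresponding question for rational numbers concerns the curves
\begin{equation}\label{eq:ES}
y^\ell=x(x+1)\cdots(x+k-1),\qquad k,\ell\geq2.
\end{equation}
A rational point is \emph{trivial} if $y=0$. Sander's conjecture \cite{San}, as corrected in \cite{BS,P1}, lists the nontrivial points. For odd $\ell$ it asserts that there are none unless $k=\ell=3$.

The conjecture has been approached from both ends. For short products there are results of Gy\H{o}ry, Hajdu and Pint\'er \cite{GHP} when $k\leq34$, of Hajdu, Tengely and Tijdeman \cite{HTT} when $\ell=3$ and $k\leq38$, and of Hajdu and Kov\'acs \cite{HK} when $\ell=5$ and $k\leq54$. Das \cite{Das} recently treated $\ell=3$ for $k\leq200$ with $3\nmid k$. For each fixed $k$, Bennett and Siksek \cite{BS} excluded the primes $\ell\geq\exp(3^k)$; see also \cite{DP}.

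For long products, Pratt \cite{P1} showed that all points are trivial if $k$ is sufficiently large and $\ell\nmid k$ is a prime with $5\leq\ell\leq(\log\log k)^{1/5}$. He later \cite{P2} included $\ell=2,3$ and removed the coprimality condition. Xu \cite{Xu} then proved the conjecture for all $\ell$ once $k$ exceeds an effective constant $k_0$.

These thresholds are far from the short products. Even for $\ell=3$, Pratt's range requires $k\geq\exp(\exp(243))$. Xu's proof applies R\'emond's quantitative form of Faltings's theorem to curves of degree at least $166$, so the value of $k_0$ it yields exceeds $2^{2^{80000}}$ (see \cite[(2.9) and \S5]{Xu}).

Our first result replaces the range $(\log\log k)^{1/5}$ of \cite{P1} by a nearly linear one, and removes the assumption that $k$ is sufficiently large.

\begin{theorem}\label{thm:main}
Let $k\geq3$, and let $\ell\nmid k$ be a prime with
\[
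5\leq\ell\leq\frac{k}{(\log k)^6}.
\]
Then every rational point on \eqref{eq:ES} has $y=0$.
\end{theorem}

For $\ell=5$, for example, the inequality holds when $k\geq3\cdot10^8$. For $\ell=3$ we can close the gap between short and long products entirely.

\begin{theorem}\label{thm:cubes}
Let $k\geq2$ with $3\nmid k$. Then every rational point on $y^3=x(x+1)\cdots(x+k-1)$ has $y=0$.
\end{theorem}

As far as we know, this is the first exponent for which Sander's conjecture has been proved at every length prime to it. We prove Theorem \ref{thm:cubes} for $k>200$ and quote the computer-assisted theorem of Das for $k\leq200$.

At the price of larger constants, the method needs no coprimality condition and applies to every primitive progression.

\begin{theorem}\label{thm:AP}
Let $k\geq10^{100}$, and let $\ell$ be a prime with $5\leq\ell\leq k/(\log k)^8$. If $n$ and $D\geq1$ are coprime integers, then $n(n+D)\cdots(n+(k-1)D)$ is not a nonzero $\ell$-th power. In particular, \eqref{eq:ES} has only trivial rational points.
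\end{theorem}

For $k\geq k_0$ these statements follow from \cite{Xu}; their content is the range below $k_0$. We do not obtain the whole of Sander's conjecture. Our argument compares fewer than $k$ points with a rank bound of order $\ell$, so it says nothing when $\ell>k$. It also leaves out $\ell=2$, and $\ell=3$ with $3\mid k$. The proofs use neither Faltings's theorem nor modularity.

Sections \ref{sec:notation} and \ref{sec:outline} contain notation and an outline. In section \ref{sec:key} we state four key propositions and deduce Theorems \ref{thm:main} and \ref{thm:AP}. Three of the propositions are proved in section \ref{sec:three}, and the gap principle is proved in section \ref{sec:gap}. Section \ref{sec:cubes} treats cubes.

\section{Notation}\label{sec:notation}

The letters $p$ and $\ell$ denote primes, with $\ell$ odd. We put $L=\log k$ and $\Lambda=\log(5k/2)$. An \emph{index} is an integer in $[0,k-1]$. The \emph{$30$-part} of a nonzero rational number $a$ is $\prod_{p\leq5}p^{v_p(a)}$. For a nonzero integer $a$, we let $\omega_7(a)$ be the number of primes $p\geq7$ dividing $a$. Sums over $v$ run over the places of $\Q$.

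We use the bound $\pi(k)\leq k/L+1.28k/L^2$ of Dusart \cite{Dus}, and Rosser's theorem \cite{Ros} that the $N$-th prime exceeds $N\log N$.

For a nonzero integer $\kappa$, let $\CC_\kappa$ be the smooth projective curve of genus $(\ell-1)/2$ given by
\[
w^2+w=\kappa z^\ell,
\]
and let $J_\kappa$ be its Jacobian. For an affine rational point $P=(z,w)$, let $s=s(P)=\kappa^{1/\ell}z$ be the real $\ell$-th root of $w^2+w$, so that $|s|_v=|w^2+w|_v^{1/\ell}$. Writing $s'=s(P')$, we put
\[
h(P)=\sum_v\log\max(1,|s|_v),\qquad h(P,P')=\sum_v\log\max(1,|s|_v,|s'|_v).
\]
If $w=U/W$ in lowest terms and $V=U+W$, then $\ell h(P)=\log\max(|UV|,W^2)$. Since $U^2+V^2=W^2+2UV$, this gives
\begin{equation}\label{eq:height}
\log(Z^2/3)\leq\ell h(P)\leq\log Z^2,\qquad Z=\max(|U|,|V|,|W|).
\end{equation}

\section{Outline of the proofs}\label{sec:outline}

Write $x=n/D$ and $X_i=n+iD$. As in \cite{P1,Xu}, we start from Erd\H{o}s's observation \cite{Erd} that the parts of the $X_i$ composed of primes below $k$ are small on average. Once the primes $2,3,5$ are removed, these parts are too small to be distinct. We obtain $\gg k/L$ pairs $i<j$ for which they agree and for which $(j-i)/\gcd(X_i,X_j)$ is small. If $\ell\nmid k$, then $D$ is an $\ell$-th power, and each pair gives a point with $w=(x+i)/(j-i)$ on one of a few curves $\CC_\kappa$.

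In \cite{P1} such points are counted by a bound for all rational points on a curve. Our points are special, because they have comparable heights and nearly the same denominator. We show that the cosine of the angle between two of them in $J_\kappa(\Q)\otimes\R$ is at most about $1/(\ell-1)$ in absolute value. The rank is roughly of order $\ell$, so each curve carries roughly $\ell$ of our points at most. This is too few.

The principle that points of comparable height repel is Mumford's \cite{Mum}. Its use for Thue equations goes back to Silverman \cite{Sil}, and the stronger repulsion between integral points on elliptic curves is exploited by Helfgott and Venkatesh \cite{HV}. We need a version with very small error terms. These come from good reduction at the finite places and from Koebe's theorems at the infinite place.

For $\ell=3$ the curves $\CC_\kappa$ are elliptic, and the classical $3$-descent bounds their ranks sharply. For instance, there are at most $16$ pairs with $(j-i)/\gcd(X_i,X_j)\leq6$. This is enough to reach down to $k=201$.

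\section{Initial steps, and the key propositions}\label{sec:key}

Let $(x,y)$ be a nontrivial point on \eqref{eq:ES}, with $x=n/D$ in lowest terms and $D\geq1$. The fraction $D^{-k}\prod_i(n+iD)$ is reduced, so its numerator and denominator are $\ell$-th powers. In particular, $D$ is an $\ell$-th power if $\ell\nmid k$.

From now on we assume that $k>200$ and
\begin{equation}\label{eq:AP}
\prod_{i=0}^{k-1}X_i=t^\ell\neq0,\qquad X_i=n+iD,\qquad\gcd(n,D)=1.
\end{equation}
We put $x=n/D$ and $H=\max_i|X_i|$. Since $\gcd(X_i,X_j)$ divides $j-i$, a prime $p\geq k$ divides at most one term, and its exponent there is a multiple of $\ell$. For $p<k$, choose an index $i_p$ maximizing $v_p(X_i)$. Then $v_p(X_i)\leq v_p(i-i_p)$ for $i\neq i_p$, which gives Erd\H{o}s's inequality
\begin{equation}\label{eq:erdos}
\sum_{i\neq i_p}v_p(X_i)\leq v_p\bigl(i_p!\,(k-1-i_p)!\bigr)\leq v_p((k-1)!).
\end{equation}

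If $j+1\geq2$ of the terms have absolute value at most $Y$, then $jD\leq2Y$ and $H\leq Y+(k-1-j)D$. Hence
\begin{equation}\label{eq:spacing}
Y\geq jH/(2k).
\end{equation}

\begin{lemma}[The terms are large]\label{lem:large}
We have $H\geq(3k)^\ell$.
\end{lemma}

\begin{proof}
Let $m+1$ be the number of indices $i$, other than the $i_p$, for which $X_i$ has no prime factor $\geq k$. If $m\geq1$, then \eqref{eq:erdos} and \eqref{eq:spacing} give $m!\,(H/2k)^m\leq(k-1)!\leq(k/e)^k$. So for $\theta>0$,
\begin{equation}\label{eq:theta}
m\geq\theta k\quad\Longrightarrow\quad H\leq(2e/\theta)(k/e)^{1/\theta}.
\end{equation}

Suppose that no term has a prime factor $\geq k$. Then $m\geq k-\pi(k)-1\geq3k/4$, so $H<2k^{4/3}<k^2/4$ and $D\leq2H/(k-1)<k/2$. A prime in $(k/2,k)$ now divides one or two terms, each exactly once. This contradicts $\ell\geq3$.

Thus $H\geq k^3$, and \eqref{eq:theta} with $\theta=1/3$ shows that $m<k/3$. At least $k-m-1-\pi(k-1)$ distinct primes $p\geq k$ divide the product. The largest is at least the $(k-m-1)$-th prime, which exceeds $3k$ by Rosser's theorem. Its $\ell$-th power divides a term.
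\end{proof}

Define
\[
\alpha_i=\prod_{7\leq p<k}p^{v_p(X_i)}.
\]
The first key proposition says that many indices must be deleted before equal values of $\alpha_i$ become widely spaced.

\begin{proposition}[Many collisions]\label{prop:collisions}
Let $\nu\in\{1,2\}$ and $7\leq g\leq k/7$. Suppose that, after deleting $E$ indices, each $\alpha$ occurs at most $\nu(1+\lfloor k/(g\alpha)\rfloor)$ times among the $\alpha_i$. Then $E+\nu\geq k\Phi_\nu(k,g)$, where
\[
\Phi_\nu(k,g)=\frac{3.56}{\Lambda}-\frac1L-\frac{1.28}{L^2}-\frac{\nu}{\Lambda}\left(\frac23+\frac{\frac2{15}\bigl(\Lambda^2-\log^2(5g/2)\bigr)+0.64\Lambda+0.2}{g}\right).
\]
Moreover $\Phi_1(k,L^2/4)>0.99/L$ for $L\geq19$, and $\Phi_2(k,L^2)>0.9/L$ for $L\geq230$.
\end{proposition}

The next two propositions bound the rank, and the number of nearly orthogonal vectors in a given dimension.

\begin{proposition}[Ranks]\label{prop:rank}
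Put $\omega=\omega_7(\kappa)$. For $\ell=3,5,7$ the rank of $J_\kappa(\Q)$ is at most $3+2\omega$, $4+4\omega$, $7+6\omega$, respectively. For every $\ell\geq5$ it is at most $(\ell-1)(2+\omega)$.
\end{proposition}

\begin{proposition}[Packing]\label{prop:packing}
Let $0<\rho<1$. Suppose $M\geq1$ unit vectors in $\R^r$ have pairwise inner products of absolute value at most $\rho$. Then
\begin{gather}
\frac1M\geq\prod_{j=0}^{m-1}\frac{2j+1}{r+2j}-\rho^{2m}\qquad(m\geq1),\label{eq:sid}\\
M\leq4\rho^{-2}(1-\rho)^{-2r}.\label{eq:crude}
\end{gather}
\end{proposition}

The last proposition is the main arithmetic input. Its error terms do not depend on $\kappa$.

\begin{proposition}[Gap principle]\label{prop:gap}
There is a positive definite inner product on $J_\kappa(\Q)\otimes\R$, and a vector $\vv(P)$ in this space for each affine $P\in\CC_\kappa(\Q)$ with $w\neq-1/2$, such that
\begin{align*}
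\vv(P)\cdot\vv(P)&\geq(\ell-1)h(P)-\log(3\ell^2),\\
|\vv(P)\cdot\vv(P')|&\leq h(P,P')+\log12\qquad\text{if }s(P)\neq s(P').
\end{align*}
\end{proposition}

For indices $i<j$, put $G=\gcd(X_i,X_j)$ and $C=(j-i)/G$, and let $B$ be the $30$-part of $X_iX_j/G^2$. Call the pair \emph{$g$-close} if $C<g$ and $v_p(X_i)\equiv v_p(X_j)\pmod\ell$ for all $p\geq7$. A pair with $\alpha_i=\alpha_j$ and $j-i<g\alpha_i$ is $g$-close. So Proposition \ref{prop:collisions} applies with $\nu=1$ whenever the deleted indices meet every $g$-close pair.

We also put
\[
b=\frac2\ell\log H\geq2\log(3k),\qquad b_0=b-\frac1\ell\log(3k^2).
\]

\begin{lemma}[Points from close pairs]\label{lem:pairs}
Suppose that $D$ is an $\ell$-th power and $g\leq k/3$. For a $g$-close pair, let $\kappa$ equal $BC^{\ell-2}$ up to $\ell$-th powers. Then there is a point $P\in\CC_\kappa(\Q)$ with $w=(x+i)/(j-i)\neq-1/2$, and
\[
b_0+\tfrac2\ell\log C\leq h(P)\leq b.
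\]
Two different close pairs give points $P,P'$ with $s\neq s'$. If $|s|\leq|s'|$, then
\[
h(P,P')\leq h(P')+\tfrac2\ell\log\bigl(C/\gcd(C,C')\bigr).
\]
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:height} we have $U=X_i/G$, $V=X_j/G$ and $W=CD$. As $UV/B$ is an $\ell$-th power, so is $(w^2+w)/\kappa$. This gives $P$.

Since $D\leq2H/(k-1)$, we have $Z\leq H$. In the other direction,
\[
H\leq GZ+(k-1-j+i)D\leq kZ/C.
\]
The bounds for $h(P)$ follow from \eqref{eq:height}, and they exclude $w=-1/2$.

If $s=s'$, then $w=w'$ or $w=-1-w'$. Either is a nontrivial linear equation for $x$, and forces $D\leq2k$ and $|n|\leq2k^2$. This contradicts Lemma \ref{lem:large}. Finally, when $|s|\leq|s'|$,
\[
\ell h(P,P')=2\log\operatorname{lcm}(CD,C'D)+\log\max(1,|s'|^\ell),
\]
which gives the last assertion.
\end{proof}

Call an index \emph{exceptional} if $p^{v_p(X_i)}>L^2$ for some $p\leq5$. There are at most $3k/L^2+3$ exceptional indices.

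\begin{proof}[Proof of Theorem \ref{thm:main} assuming the key propositions]
Suppose there is a nontrivial point. The hypotheses force $L>19$. Take $g=L^2/4$, and sort the $g$-close pairs of non-exceptional indices according to $(B,C)$. There are at most $\prod_{p\leq5}(1+2\log L/\log p)\leq L^2$ values of $B$, and so at most $L^4/4$ groups. We claim that each group has size
\begin{equation}\label{eq:M}
M\leq3k/L^5.
\end{equation}

The pairs in a group give points on one curve $\CC_\kappa$, with $\omega_7(\kappa)=\omega_7(C)$. By Lemma \ref{lem:pairs} and Proposition \ref{prop:gap}, the corresponding unit vectors have inner products of absolute value at most
\[
\frac{b+\log12}{(\ell-1)b_0-\log(3\ell^2)}\leq\frac1{\ell-1}\cdot\frac{2L+4.7}{1.6L+0.8}<\rho:=\frac{1.4}{\ell-1}.
\]
If $L\leq63$, then $C<7\cdot11\cdot13$, so $\omega_7(C)\leq2$, and we put $u=4$. Otherwise put $u=\lfloor2\log L\rfloor$. In both cases $2+\omega_7(C)\leq u$, so the rank is at most $u(\ell-1)$. There are three cases.
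\begin{itemize}
\item If $\ell-1\geq5u/2$, then \eqref{eq:sid} with $m=1$ gives $M\leq5u\ell\leq3L\ell$.
\item If $\ell-1<5u/2$ and $L\leq63$, then $\ell$ is $5$ or $7$. For $\ell=5$ take $(r,m)=(12,3)$ in \eqref{eq:sid}, and for $\ell=7$ take $(r,m)=(19,2)$. We get $M\leq267$ and $M\leq219$, respectively. Again $M\leq3L\ell$.
\item If $\ell-1<5u/2$ and $L>63$, then \eqref{eq:crude} gives $M\leq13u^2\,32^u\leq L^9\leq k/L^5$.
\end{itemize}
Since $\ell\leq k/L^6$, this proves \eqref{eq:M}.

Delete the exceptional indices, and one index from each remaining close pair. The number $E$ deleted satisfies
\[
E+1\leq\frac{3k}{4L}+\frac{3k}{L^2}+4<\frac{0.99k}{L},
\]
contrary to Proposition \ref{prop:collisions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP} assuming the key propositions]
Here $L>230$. We use triples in order to eliminate $D$. Put $g=L^2$, and consider non-exceptional indices $i<j<m$ with $\alpha_i=\alpha_j=\alpha_m=\alpha$ and $m-i<g\alpha$. With $C_1=(j-i)/\alpha$ and $C_2=(m-j)/\alpha$, set
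\[
w=\frac{C_2X_i}{C_1X_m},\qquad\text{so that}\qquad w+1=\frac{(C_1+C_2)X_j}{C_1X_m}.
\]
Sort the triples according to $C_1$, $C_2$ and the $30$-part of $X_iX_j/X_m^2$. The number of groups is at most $\frac12L^4\prod_{p\leq5}(1+8\log L/\log p)\leq L^6$. Each group gives points on one curve $\CC_\kappa$ with $\omega_7(\kappa)\leq\log(g^3)/\log7$. Its Jacobian has rank at most $u(\ell-1)$, where $u=\lfloor3.5\log L\rfloor$.

As a function of $x$, the quantity $w$ is the M\"obius map sending $-i,-j,-m$ to $0,-1,\infty$. If two different triples gave the same $s$, then $x$ would be a root of a nonzero integer polynomial with coefficients at most $4g^2k^2$ in absolute value. This would give $H\leq4g^2k^3$, contrary to Lemma \ref{lem:large}.

We have $\gcd(C_2X_i,C_1X_m)\leq g^2(m-i)$, while \eqref{eq:spacing} gives $\max(|X_i|,|X_m|)\geq(m-i)H/(2k)$. Hence $H/(2g^2k)\leq Z\leq gH$ in \eqref{eq:height}. Since $H\geq k^\ell$, all the heights $h(P)$ exceed $350$, and any two have ratio at most $1.3$. Using $h(P,P')\leq h(P)+h(P')$ in Proposition \ref{prop:gap}, we may therefore take $\rho=2.1/(\ell-1)$.

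Let $M$ be the size of a group. If $\ell-1\geq6u$, then the first case of \eqref{eq:sid} gives $M\leq4u\ell$. Otherwise \eqref{eq:crude} gives $M\leq33u^2\,386^u\leq L^{23}$. In both cases $M\leq k/(2L^7)$.

Deleting the exceptional indices and one index from each triple removes at most $k/(2L)+3k/L^2+3$ indices. This contradicts Proposition \ref{prop:collisions} with $\nu=2$.
\end{proof}

\section{Proofs of Propositions \ref{prop:collisions}, \ref{prop:rank}, and \ref{prop:packing}}\label{sec:three}

\begin{proof}[Proof of Proposition \ref{prop:collisions}]
Delete also the indices $i_p$ with $7\leq p<k$, and let $I$ be the set that remains. Then $|I|\geq k-E-\pi(k)+3$. We have
\[
\log(k-1)!\leq(k-\tfrac12)L-k+1,\qquad v_p((k-1)!)\geq\frac{k-1}{p-1}-\frac L{\log p}.
\]
Since $\sum_{p\leq5}(\log p)/(p-1)=1.6448\ldots$, it follows from \eqref{eq:erdos} that
\[
\sum_{i\in I}\log\alpha_i\leq k(\Lambda-3.56)+3\Lambda.
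\]
Put $Y=5k/2$ and $K=k/g$, and let $\alpha$ run over the positive integers prime to $30$. Writing $\Lambda=\log\alpha_i+\log(Y/\alpha_i)$ and summing over $I$, we find
\begin{equation}\label{eq:mass}
(k-E-\pi(k))\Lambda\leq k(\Lambda-3.56)+\nu\sum_{\alpha\leq Y}\log\frac Y\alpha+\nu K\sum_{\alpha\leq K}\frac1\alpha\log\frac Y\alpha.
\end{equation}

The number of $\alpha\leq\tau$ differs from $4\tau/15$ by less than $1$. So the first sum is at most $2k/3+\Lambda$. By partial summation, $A(\tau)=\sum_{\alpha\leq\tau}1/\alpha$ is within $2/\tau$ of $\frac4{15}\log\tau+0.5925\ldots$. Checking $\tau<43$ directly, we get $A(\tau)\leq\frac4{15}\log\tau+0.64$ for all $\tau\geq7$. As $A(\tau)=1$ for $1\leq\tau<7$, the second sum is
\[
A(K)\log\frac YK+\int_1^KA(\tau)\frac{d\tau}\tau\leq\frac2{15}\Bigl(\Lambda^2-\log^2\frac YK\Bigr)+0.64\Lambda+0.2.
\]
Inserting these estimates and the bound for $\pi(k)$ into \eqref{eq:mass} gives $E+\nu\geq k\Phi_\nu$.

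For the last two assertions, drop the terms $0.2-\frac2{15}\log^2(5g/2)$, whose sum is negative. The resulting lower bounds for $L\Phi_1$ and $L\Phi_2$ increase with $L$. They exceed $0.99$ at $L=19$ and $0.9$ at $L=230$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
This is a crude form of Faddeev's descent \cite{Fad}. Let $\zeta$ be a primitive $\ell$-th root of unity, and put $F=\Q(\zeta)$ and $J=J_\kappa$. The map $z\mapsto\zeta z$ makes $J(F)\otimes\Q$ an $F$-vector space with a semilinear action of $\operatorname{Gal}(F/\Q)$. By Galois descent its dimension is the rank $r$ of $J(\Q)$.

The kernel of $1-\zeta$ on $J$ has order $\ell$ and is generated by $(0,0)-\infty$. Hence $J(F)/(1-\zeta)J(F)$ has dimension $r+1$ over $\mathbb{F}_\ell$. Let $S$ be the set of primes of $F$ dividing $\ell\kappa$. The curve has good reduction outside $S$. So this quotient embeds in the group of classes in $F^\times/F^{\times\ell}$ whose valuations outside $S$ are divisible by $\ell$. The unit theorem gives
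\[
r+1\leq(\ell-1)/2+|S|+c,
\]
where $c$ is the $\ell$-rank of the class group of $F$.

For $\ell=3,5,7$ we have $c=0$, and $|S|$ is at most $3+2\omega$, $3+4\omega$, $5+6\omega$, respectively.

For any $\ell\geq5$, each of the primes $2,3,5$ other than $\ell$ has order at least $3$ modulo $\ell$. Thus $|S|\leq1+(\ell-1)(1+\omega)$. The relative class number of $F$ is at most $2\ell(\ell/24)^{(\ell-1)/4}\leq\ell^{(\ell-1)/4}$ by \cite{Met}. By reflection \cite[\S10.2]{Was}, the $\ell$-rank of the plus part of the class group is at most that of the minus part. Therefore $c\leq(\ell-1)/2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Let $c_m$ be the product in \eqref{eq:sid}. Sidel'nikov's inequality \cite{Sid} states that any $M$ unit vectors in $\R^r$ satisfy $\sum_{i,j}(\vv_i\cdot\vv_j)^{2m}\geq c_mM^2$. The left side is at most $M+M^2\rho^{2m}$, which gives \eqref{eq:sid}.

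We also have $c_m^{-1}\leq\binom{r+m-1}{m}\leq\rho^{-m}(1-\rho)^{-r}$. Take the least $m$ with $\rho^m\leq\frac12(1-\rho)^r$. Then $c_m\geq2\rho^{2m}$, so $M\leq\rho^{-2m}$. The minimality of $m$ gives \eqref{eq:crude}.
\end{proof}

\section{The gap principle}\label{sec:gap}

We now prove Proposition \ref{prop:gap}, using N\'eron's local symbols as presented in \cite{Gro}. For each place $v$ there is a symmetric bi-additive symbol $(\cdot,\cdot)_v$ on pairs of divisors of degree zero with disjoint supports. We normalize it by $(\operatorname{div}f,\mathfrak{e})_v=-\log|f(\mathfrak{e})|_v$. It is unchanged by finite extension of the local field, and at a finite place it is the intersection number on a smooth model, if one exists. The sum $-\sum_v(\cdot,\cdot)_v$ is the N\'eron--Tate pairing.

Write $Q\mapsto\bar Q$ for the involution $w\mapsto-1-w$. Let $\vv(P)$ be the class of $P-\bar P$, and take half the N\'eron--Tate pairing as the inner product. Fix $P$, put $s=s(P)$ and $\eta=2w(P)+1\neq0$, and fix a choice of $\kappa^{1/\ell}$ at each place. Define
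\[
u_v(Q)=\tfrac12(P-\bar P,Q-\bar Q)_v,\qquad\log R_v=\lim_{Q\to P}\bigl(u_v(Q)+\log|s(Q)-s|_v\bigr).
\]
Then
\begin{equation}\label{eq:local}
\vv(P)\cdot\vv(P')=-\sum_vu_v(P'),\qquad\vv(P)\cdot\vv(P)=-\sum_v\log R_v.
\end{equation}
The second formula is the usual regularization \cite[\S5]{Gro} by the rational local parameter $z-z(P)$ at $P$ and $\bar P$. By the product formula, replacing $z$ by $s$ does not change the sum.

\begin{lemma}\label{lem:local}
Let $s'=s(P')\neq s$. For every place $v$,
\[
|u_v(P')|\leq\log\frac{a_v\max(1,|s|_v,|s'|_v)}{|s-s'|_v},\qquad R_v\leq\frac{d_v|\eta|_v^2}{\max(1,|s|_v)^{\ell-1}}.
\]
Here $a_\infty=12$, $d_\infty=3\ell$, $d_\ell=\ell$, and all other $a_v,d_v$ equal $1$.
\end{lemma}

Proposition \ref{prop:gap} follows from this lemma, \eqref{eq:local} and the product formula.

\begin{proof}
We omit $v$ from the notation.

\emph{Finite places $v\neq\ell$.} The equation $w^2+w=s^\ell$, together with its chart at infinity with coordinates $(1/s,w/s^{(\ell+1)/2})$, defines a smooth model. Let $\iota$ denote the intersection number of sections, scaled to match $-\log|\cdot|$. Then $u(P')=\iota(P,P')-\iota(P,\bar P')$. The projection formula for the double cover of the $s$-line gives
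\begin{equation}\label{eq:proj}
\iota(P,P')+\iota(P,\bar P')=\log\frac{\max(1,|s|)\max(1,|s'|)}{|s-s'|},
\end{equation}
and also $2\iota(P,\infty)=\log\max(1,|s|)$. By the ultrametric inequality, each term on the left of \eqref{eq:proj} is at least $\min(\iota(P,\infty),\iota(P',\infty))$. This proves the bound for $|u(P')|$.

The points $P$ and $\bar P$ differ only in the second coordinate of the relevant chart, so
\[
\iota(P,\bar P)=-\log\bigl(|\eta|/\max(1,|s|)^{(\ell+1)/2}\bigr).
\]
Letting $P'\to P$ in \eqref{eq:proj}, we obtain $R=|\eta|^2/\max(1,|s|)^{\ell-1}$.

\emph{The place $v=\ell$.} Let $e$ be a root of $4s^\ell+1$, which is a unit. Put $\beta=1-\zeta$, so that $|\beta|^{\ell-1}=1/\ell$. The substitution $s=e+\beta S$, $2w+1=2\beta^{\ell/2}Y$ turns the curve into
\[
Y^2=\prod_{j=0}^{\ell-1}\bigl(S-e(\zeta^j-1)/\beta\bigr).
\]
The roots are integral and have distinct reductions, so this model is smooth. The preceding computation, applied to $(S,Y)$, gives
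\[
|u(P')|\leq\log\frac{\max(|\beta|,|s-e|,|s'-e|)}{|s-s'|},\qquad R=\frac{|\eta|^2}{\max(|\beta|,|s-e|)^{\ell-1}}.
\]
These imply the stated bounds.

\emph{The infinite place.} The function $u$ is harmonic on $\CC_\kappa(\mathbb{C})\setminus\{P,\bar P\}$, has a positive logarithmic pole at $P$, and satisfies $u(\bar Q)=-u(Q)$. By the maximum principle, the set $\{u>0\}$, with $P$ included, is connected. It contains at most one point of each pair $Q,\bar Q$, and no Weierstrass point. So it projects isomorphically to a domain $\Omega$ in the $s$-plane which omits the branch points, and $u$ is the Green's function of $\Omega$ with pole at $s$. (Domains of this kind appear in Stahl's work \cite{Sta}.)

The branch points are $\infty$ and the roots of $4s^\ell+1$. Since $\sqrt{4s^\ell+1}$ is single-valued on $\Omega$, each component of the complement of $\Omega$ in the sphere contains an even number of them. Take a component containing two branch points $e\neq\infty$ and $e'$. Its complement $\Omega^*$ is a simply connected domain containing $\Omega$. Thus $u$ is at most the Green's function $G$ of $\Omega^*$, and $R$ is at most the conformal radius $R^*$ of $\Omega^*$ at $s$. After sending $e'$ to infinity, Koebe's one-quarter theorem \cite[\S1.3]{Pom} gives
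\begin{equation}\label{eq:koebe}
R\leq R^*\leq4|s-e|\,\frac{|s-e'|}{|e-e'|},
\end{equation}
where the fraction is read as $1$ if $e'=\infty$.

First use the component containing $\infty$. Then $R^*\leq4(|s|+1)$. If $u(P')\neq0$, then $s'\in\Omega$. With $\tau=\exp(-G(s'))$, Koebe's growth theorem gives $|s-s'|\leq R^*\tau/(1-\tau)^2$. Hence
\[
\exp|u(P')|\leq\frac1\tau\leq2+\frac{R^*}{|s-s'|}\leq\frac{12\max(1,|s|,|s'|)}{|s-s'|}.
\]

It remains to bound $R$. The number $s$ is real and $\eta^2=4s^\ell+1>0$. If $s\geq0$, then $R\leq8\max(1,s)\leq8\eta^2/\max(1,s)^{\ell-1}$. If $s<0$, use the component containing $e=-4^{-1/\ell}$. Here $e<s<0$, so $|s-e|\leq1-(s/e)^\ell=\eta^2$. Every other finite branch point has $|e-e'|\geq4|e|/\ell$, so the fraction in \eqref{eq:koebe} is at most $1+\ell/4$. Therefore $R\leq(4+\ell)\eta^2$. Both constants are at most $3\ell$.
\end{proof}

\section{The proof of Theorem \ref{thm:cubes}}\label{sec:cubes}

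By \cite[Theorem 1.2]{Das}, the theorem holds for $k\leq200$. We therefore assume that $k>200$, that $\ell=3$, and that \eqref{eq:AP} holds with $D$ a cube. Let $E(g)$ be the number of $g$-close pairs.

\begin{proposition}[Few close pairs]\label{prop:few}
The following bounds hold.
\[
\begin{array}{c|ccccc}
k\geq&201&760&5000&10^5&10^9\\\hline
g&7&11&17&47&L^2/4\\
E(g)\leq&16&50&221&4541&11L^5
\end{array}
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cubes} assuming Proposition \ref{prop:few}]
First let $k\geq760$. By Proposition \ref{prop:collisions}, it suffices to find $g$ with $E(g)+1<k\Phi_1(k,g)$. For $k\geq10^9$ we take $g=L^2/4$, since then $11L^5+1<0.99k/L$.

For fixed $g\geq11$ we can write $\Phi_1=a_1/\Lambda-1/L-1.28/L^2-a_2\Lambda-a_3$, with constants $a_1>2.89$ and $a_2>0$. Then
\[
k\frac{d^2}{dk^2}(k\Phi_1)=-\frac{a_1(\Lambda-2)}{\Lambda^3}+\frac{L-2}{L^3}+\frac{2.56(L-3)}{L^4}-a_2<0
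\]
for $L\geq6$. So $k\Phi_1$ is concave, and we need only check the endpoints of each range:
\[
\begin{array}{c|c|c|c}
\text{range of }k&g&E(g)+1\leq&k\Phi_1\text{ at the endpoints exceeds}\\\hline
{[760,5000]}&11&51&52,\quad56\\
{[5000,10^5]}&17&222&350,\quad900\\
{[10^5,10^9]}&47&4542&9200,\quad10^7
\end{array}
\]

Now let $200<k\leq760$. Here we count prime factors instead of taking logarithms. Let $e_{p,i}\in\{0,1,2\}$ be the residue of $v_p(X_i)$ modulo $3$, and put $\beta_i=\prod_{p\geq7}p^{e_{p,i}}$. Only primes below $k$ occur. The sum $\sum_ie_{p,i}$ is a multiple of $3$, and by \eqref{eq:erdos} it is at most $v_p((k-1)!)+2$. It is therefore at most $3\lceil v_p((k-1)!)/3\rceil$.

Delete at most $16$ indices so that no $7$-close pair remains. Each value $\beta$ then occurs at most $\lceil k/(7\beta)\rceil$ times among the remaining $\beta_i$. Each $\beta_i$ is $1$, or a prime, or has at least two prime factors counted with multiplicity. Hence
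\begin{equation}\label{eq:T}
2(k-16)\leq T(k):=2\Bigl\lceil\frac k7\Bigr\rceil+\sum_{7\leq p<k}\left(\Bigl\lceil\frac k{7p}\Bigr\rceil+3\Bigl\lceil\frac{v_p((k-1)!)}3\Bigr\rceil\right).
\end{equation}
The function $T$ is nondecreasing and takes the following values.
\[
\begin{array}{c|ccccccccc}
k&200&215&230&245&265&285&305&320&340\\
T(k)&346&364&387&423&455&498&538&574&602\\\hline
k&360&380&400&425&445&465&490&510&535\\
T(k)&641&685&715&766&815&857&893&938&984\\\hline
k&560&585&610&635&660&685&710&735&760\\
T(k)&1033&1074&1136&1184&1238&1286&1339&1387&1438
\end{array}
\]
For consecutive entries $k'<k''$ we have $T(k'')<2(k'-15)$. Thus $T(k)<2(k-16)$ for $k'<k\leq k''$, contrary to \eqref{eq:T}.
\end{proof}

To prove Proposition \ref{prop:few} we need sharper rank bounds. The curve $\CC_N$ is $3$-isogenous to $X^3+Y^3=N$, and the next lemma is a form of the classical descent of Selmer \cite{Sel} and Cassels \cite{Cas}.

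\begin{lemma}\label{lem:descent}
Let $N\geq1$ be cubefree, with $q$ distinct prime factors congruent to $2$ modulo $3$. For $p\mid3N$, let $W_p$ be the subgroup of $\Q_p^\times/\Q_p^{\times3}$ generated by $N$, except that $W_3$ is the whole group if $v_3(N)=1$. Let $\sigma$ be the dimension of the group of classes in $\Q^\times/\Q^{\times3}$ that are supported on the primes dividing $N$ and lie in every such $W_p$. Then
\begin{equation}\label{eq:descent}
\operatorname{rank}J_N(\Q)\leq2\sigma-q-\dim W_3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the isogeny with kernel generated by $(0,0)$. Its dual has kernel $\mu_3$. The Selmer group of the dual consists of the classes $\beta$ for which $\beta X^3+\beta^2Y^3+NZ^3=0$ is everywhere locally soluble. The classes soluble over $\Q_p$ form a group containing $N$.

For $p\nmid N$, solubility requires $3\mid v_p(\beta)$, and this suffices if $p\neq3$. For $p\mid N$ with $p\neq3$, a unit $\beta$ is soluble only if it is a cube. Over $\Q_3$ the unit classes are generated by $2$. Reduction modulo $9$ shows that $\beta=2$ is soluble exactly when $N\not\equiv0,\pm1\pmod9$. So the local conditions at $p\mid3N$ are the groups $W_p$, and this Selmer group has dimension $\sigma$.

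Let $\sigma'$ be the dimension of the Selmer group of $\phi$. The rank is at most $\sigma+\sigma'-1$, and Cassels's duality formula gives
\[
\sigma-\sigma'=-1+\sum_{p\mid3N}\bigl(\dim W_p-\dim\mu_3(\Q_p)\bigr)=q+\dim W_3-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:few}]
For a $g$-close pair, let $C_0$ be the largest divisor of $C$ prime to $30$. By Lemma \ref{lem:pairs}, the pair gives a point on $\CC_N$ with $N=C_0m$, where $m$ is one of the $27$ divisors of $900$.

\emph{Angles.} Take two such points on the same curve, with $|s|\leq|s'|$, and put $\gamma=\frac23\log C$. By Lemma \ref{lem:pairs} and Proposition \ref{prop:gap}, the cosine of the angle between their vectors has absolute value at most
\[
\frac{h(P')+\gamma+\log12}{\sqrt{(2h(P')-\log27)(2b_0+2\gamma-\log27)}}.
\]
This increases with $h(P')$, because $h(P')\geq b_0>\gamma+\log324$ in all five ranges. We may thus replace $h(P')$ by $b$. The result decreases with $H$, so Lemma \ref{lem:large} bounds it by
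\[
F(L,\gamma)=\frac{2L+\gamma+\log108}{\sqrt{(4L+\log3)(\frac83L+2\gamma+\frac13\log3)}}.
\]
The function $F$ decreases in $L$ when $0\leq\gamma\leq8$, and it has no interior maximum in $\gamma$. In each of the first four ranges it is therefore enough to take the least $k$, with $C=1$ and $C=g-1$. This gives $F<0.851$, $0.807$, $0.77$ and $0.74$, respectively. In the last range $\gamma\leq L/6$, and $F<0.74$.

So the lines spanned by our vectors meet at angles greater than $\pi/6$ in the first range, and greater than $\pi/5$ in the others. Let $M_r$ be the greatest number of our points on one curve of rank at most $r$. Then $M_0=0$ and $M_1\leq1$. In the first range $M_2\leq5$. In the other ranges, comparing arc lengths, areas of spherical caps and volumes of balls gives
\[
M_2\leq4,\qquad M_3\leq\Bigl\lfloor\frac1{1-\cos(\pi/10)}\Bigr\rfloor=20,\qquad M_r\leq\tfrac12(4.24)^r.
\]

\emph{Ranks.} The bound \eqref{eq:descent} is evaluated using cubic residues modulo $9$, $7$ and $13$. The table lists the divisors $m$ of $900$ for which the bound at $N=C_0m$ is different from $1$. We write $\mathcal{M}=\{30,60,150,300\}$.
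\[
\begin{array}{c|l|l|l}
C_0&\text{bound }0&\text{bound }2&\text{bound }3\\\hline
1&1,2,3,4,5,10,18,&\mathcal{M}&\\
&25,36,45,100,225&&\\\hline
7&2,3,25,36,45,50,225&18,\ \mathcal{M}&\\\hline
11&1,4,5,9&6,10,12,15,20,75,&\mathcal{M}\\
&&90,100,180,450,900&\\\hline
13&3,4,18,20,45,225&5,36,\ \mathcal{M}&
\end{array}
\]
By Selmer's tables \cite{Sel}, the rank is in fact $0$ for $N=60,150,300$. Thus $C_0=1$ contributes eleven curves of rank at most $1$ and one of rank at most $2$. We obtain
\begin{gather*}
E(7)\leq11+5=16,\qquad E(11)\leq(11+4)+(15+5\cdot4)=50,\\
E(17)\leq50+(8+11\cdot4+4\cdot20)+(15+6\cdot4)=221.
\end{gather*}

For $g=47$ there are eight further values of $C_0$, namely the primes from $17$ to $43$. We check that \eqref{eq:descent} is at most $3$ for each of them.

Suppose $C_0\equiv2\pmod3$. The bound is at most $q\leq3$ unless $9\mid N$, in which case it is at most $q+1$. If $9\mid N$ and $q=3$, then $2\notin W_3$, so $\sigma\leq3$ and the bound is at most $2$.

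Suppose $C_0\in\{19,31,37,43\}$. Then $3$ is not a cube modulo $C_0$, so $\sigma\leq q+1\leq3$. The bound could exceed $3$ only if $q=2$ and $W_3$ is trivial. In that case $2\notin W_3$ gives $\sigma\leq2$. Hence
\[
E(47)\leq221+8\cdot27\cdot20=4541.
\]

Finally, let $g=L^2/4$. By Proposition \ref{prop:rank}, each curve carries at most
\[
\tfrac12(4.24)^{3+2\omega_7(C_0)}\leq39\,C_0^{3/2}
\]
of our points. There are at most $g/3$ values of $C_0$, so $E(g)\leq351g^{5/2}<11L^5$.
\end{proof}

\end{document}
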